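\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Hh}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathscr L}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfT}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sech}{\operatorname{sech}}
\title{Explicit barriers for periodic KPP equations\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
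\maketitle

\begin{abstract}
Hu recently found the extinction threshold and the logarithmic delay for
Fisher--KPP equations in hyperbolic space whose reaction is periodic in a
geometric coordinate. We give short proofs under the same hypotheses. One
explicit pair of sub- and supersolutions locates, up to a bounded error, the
level sets that spread as horoballs, balls and tubes. The same pair gives the
delay along a geodesic for a population confined near it. The delay is obtained
from the maximum principle, without probability, Dirichlet heat kernel
estimates, travelling waves or any earlier theorem on logarithmic corrections.
\end{abstract}

\section{Introduction}

Suppose that the growth rate of a population in hyperbolic space oscillates with
a Busemann function, or with the distance from a point or a geodesic. When does
the population survive, and where is its front at large times? Hu \cite{Hu}
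answered both questions. We give simpler proofs of the principal results of that
paper: the threshold \cite[Theorem~1.1]{Hu}, the logarithmic delay for the
three periodic reactions \cite[Theorems~1.9 and~1.10]{Hu}, and the theorem on
spreading and delay along a geodesic \cite[Theorem~1.12]{Hu}. They appear below,
with all their parts, as Theorems~\ref{thm:threshold}--\ref{thm:geodesic}. The
remaining results of \cite{Hu} are not treated, and no result of \cite{Hu} is
used.

Let $\Hh^d$, $d\ge2$, have curvature $-1$ and Laplace--Beltrami operator
$\Delta$. Fix $D>0$ and put $\beta=d-1$. For measurable $u_0:\Hh^d\to[0,1]$, let
$u$ be the bounded solution of
\begin{equation}\label{eq:KPP}
 u_t=D\Delta u+f(x,u)\quad\text{in }\Hh^d\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}

The logarithmic delay on the line is due to Bramson \cite{Bramson}. Hamel, Nolen,
Roquejoffre and Ryzhik \cite{HNRR13} derived it from a linear Dirichlet problem
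with a moving boundary. They treated periodic media in \cite{HNRR16}, where
correctors from the cell problem are combined with Nash-type and heat kernel
estimates. Bouin, Henderson and Ryzhik \cite{BHR} carried this method to
cylinders with bounded cross-section. For homogeneous equations on the line,
Giletti \cite{Giletti} and Alfaro, Giletti and Xiao \cite{AGX} constructed
explicit self-similar sub- and supersolutions, with algebraic tails in
\cite{AGX}. Homogeneous reactions in $\Hh^d$ are studied in \cite{MPT,GGQ}.

For the periodic reactions, the proof in \cite{Hu} rests on the Dirichlet
estimates of \cite{HNRR16} and on a theorem about branching Brownian motion
\cite{LTZ}. Along a geodesic the cross-section is unbounded and the longitudinal
diffusion degenerates at infinity. There \cite{Hu} develops survival, meander and
bridge estimates for a killed two-dimensional diffusion, and it obtains the speed
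separately from finite tubes and complex exponential modes.

We replace all of this by Lemma~\ref{lem:barriers}. Its barriers are
$e^{-\lambda z}(P\pm KS)$, where $z$ is the distance ahead of the expected front.
The term $P$ is the usual profile $ze^{-z^2/4\kappa t}$ of \cite{EvS,HNRR13},
with two correctors as in \cite{HNRR16}. The new ingredient is $S$, an explicit
strict supersolution that is bounded and absorbs every error at once, right up to
the boundary $z=0$. The unbounded cross-section is controlled by a Lyapunov
function, and all we need to know about the transverse eigenfunctions is that
functions in $H^2(0,\infty)$ tend to zero.

Several auxiliary ideas are borrowed. The Lyapunov function is the stationary
supersolution of \cite{Hu}. Also from \cite{Hu} are the ground-state approach to
extinction, the use of translated solutions behind the front, and the passage
from windows to sectors. Lemma~\ref{lem:hair} is the hair-trigger argument of
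\cite{AW}. Absorbing the quadratic term by a faster exponential is a classical
device from the construction of KPP fronts.

\subsection{The equation and the extinction threshold}

In horospherical coordinates $(b,y)\in\R\times\R^{d-1}$ the metric is
$\mathrm db^2+e^{2b}|\mathrm dy|^2$, and $b$ is a Busemann function. Let $r$ be
the distance from $o=(0,0)$. Let $s$ be the distance from a complete unit-speed
geodesic $\G=\gamma(\R)$, and let $\gamma(\ell(x))$ be the point of $\G$ nearest
to $x$. The three reactions are
\[
 f_b(x,v)=F(b(x),v),\qquad f_o(x,v)=F(r(x),v),\qquad f_\G(x,v)=F(s(x),v).
\]
Throughout, $F\in C^2(\R\times[0,1])$ is $L$-periodic in its first variable, and
\[
 \begin{gathered}
 F(z,0)=F(z,1)=0,\qquad a(z):=F_v(z,0)>0>F_v(z,1),\\
 0<F(z,v)\le a(z)v\quad\text{for }0<v<1 .
 \end{gathered}
\]
For $f_o$ and $f_\G$ we assume also $F_z(0,\cdot)=0$, as in \cite{Hu}. By
periodicity there are $c_0,C_2>0$ such that
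\begin{equation}\label{eq:F}
 a(z)v-C_2v^2\le F(z,v)\le a(z)v,\qquad F(z,v)\ge c_0v(1-v)
 \quad\text{for }0\le v\le1 .
\end{equation}
Let $k(\alpha)$ be the principal eigenvalue, and $\phi_\alpha>0$ the normalised
$L$-periodic eigenfunction, of
\begin{equation}\label{eq:cell}
 D\partial_{zz}+D(\beta-2\alpha)\partial_z+D\alpha^2-D\beta\alpha+a(z).
\end{equation}
Put $\mu=k(\beta/2)$ and $\phi=\phi_{\beta/2}$.

\begin{theorem}\label{thm:threshold}
Let $f=f_b$ or $f=f_o$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Extinction.} If $\mu\le0$ and $u_0\in L^2(\Hh^d)$, then
$\|u(\cdot,t)\|_\infty\to0$ as $t\to\infty$, and
$\|u(\cdot,t)\|_\infty\le C_\tau e^{\mu(t-\tau)}\|u_0\|_2$ for $t\ge\tau>0$.
\item \emph{Persistence.} If $\mu>0$ and $u_0\not\equiv0$, then
$u(\cdot,t)\to1$ locally uniformly.
\end{enumerate}
\end{theorem}

\subsection{Level positions}

Let $\mu>0$. Then $k(\alpha)/\alpha$ has a positive minimum $c_+$ on
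$(0,\infty)$, attained at a single point $\lambda_+$ (Lemma~\ref{lem:modes}). Put
\[
 m_*(t)=c_+t-\frac3{2\lambda_+}\log t,\qquad
 E_\theta(t)=\{x:u(x,t)\ge\theta\},\qquad 0<\theta<1 .
\]
Writing $\log(1+t)$ for $\log t$, as in \cite{Hu}, changes only the constants.
Given a coordinate $X$ and a set $\Omega\subset\Hh^d$, we say that $X$
\emph{locates the level $\theta$ in $\Omega$} if there are $C,T$ such that
\[
 \Omega\cap\{X\le m_*(t)-C\}\subset\Omega\cap E_\theta(t)
 \subset\{X\le m_*(t)+C\}\quad\text{for }t\ge T .
\]
A \emph{window} is a set $\{b\ge A,\ |y|\le R\}$. A \emph{sector} is the union
of the rays from $o$ that make an angle at least $\vartheta_0\in(0,\pi)$ with the
ray $\{y=0,\ b\le0\}$.

\begin{theorem}\label{thm:busemann}
Let $\mu>0$, $f=f_b$ and $0<\theta<1$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Compact data.} Let $u_0\not\equiv0$ have compact support. Then $b$
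locates the level $\theta$ in every window, and $r$ locates it in every sector.
The set $E_\theta(t)$ is compact for $t>0$ and nonempty for large $t$, and
$\max_{E_\theta(t)}b=m_*(t)+O(1)$.
\item \emph{Horoballs.} If
$\eta\one_{\{b\le A_-\}}\le u_0\le\one_{\{b\le A_+\}}$ with $0<\eta\le1$, then
$b$ locates the level $\theta$ in $\Hh^d$. The constants depend on $u_0$ only
through $\eta,A_-,A_+$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:distance}
Let $\mu>0$ and $0<\theta<1$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Balls.} If $f=f_o$ and $u_0\not\equiv0$ has compact support, then $r$
locates the level $\theta$ in $\Hh^d$.
\item \emph{Tubes.} If $f=f_\G$ and
$\eta\one_{\{s\le R_1\}}\le u_0\le\one_{\{s\le R_2\}}$ with $0<\eta\le1$ and
$0<R_1\le R_2<\infty$, then $s$ locates the level $\theta$ in $\Hh^d$.
\end{enumerate}
\end{theorem}

\subsection{Propagation along a geodesic}

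Let $d=2$. For $\alpha\in\R$, let $\Lambda(\alpha)$ be the top of the spectrum of
\[
 \mathcal J_\alpha=D\partial_{ss}+a(s)-\tfrac D4+D\bigl(\alpha^2-\tfrac14\bigr)\sech^2s
\]
in $L^2(0,\infty)$, with domain $\{\psi\in H^2(0,\infty):\psi'(0)=0\}$. Put
$\sigma=\Lambda(0)$.

\begin{theorem}\label{thm:geodesic}
Let $d=2$, $f=f_\G$ and $\mu\le0<\sigma$, and let $u_0\not\equiv0$ have compact
support. There is a smallest positive stationary solution $p_*$. It has the form
$p(s)$, and the following assertions hold.
\begin{enumerate}[label=(\roman*)]
\item \emph{Spectrum.} Each $\Lambda(\alpha)$ is a simple isolated eigenvalue
with a positive eigenfunction. The function $\Lambda$ is even, real analytic and
strictly convex. The minimum $c_\parallel$ of $\Lambda(\alpha)/\alpha$ on
$(0,\infty)$ is positive and is attained only at $\lambda_\parallel$, the unique
positive root of $\alpha\Lambda'(\alpha)=\Lambda(\alpha)$.
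\item \emph{Outer bound.} If $c'>c_\parallel$, then
$\sup_{\{|\ell|\ge c't\}}u(\cdot,t)\to0$ as $t\to\infty$.
\item \emph{Inner bound.} If $0<c'<c_\parallel$, then
$\liminf_{t\to\infty}\inf_{\{|\ell|\le c't\}}(u(\cdot,t)-p_*)\ge0$.
\item \emph{Logarithmic delay.} Put
$m(t)=c_\parallel t-\frac3{2\lambda_\parallel}\log t$. For $0<\theta<p(0)$ there
are $C,T$ such that, for both signs and all $t\ge T$,
\[
 [0,m(t)-C]\subset\{l\ge0:u(\gamma(\pm l),t)\ge\theta\}\subset[0,m(t)+C].
\]
\item \emph{Convergence.} If $F(z,v)/v$ is strictly decreasing in $v\in(0,1]$ and
$0<c'<c_\parallel$, then $\sup_{\{|\ell|\le c't\}}|u(\cdot,t)-p_*|\to0$ as
$t\to\infty$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:threshold} proves Theorem~\ref{thm:threshold}.
Section~\ref{sec:barriers} constructs the barriers and compares them with $u$.
Theorems~\ref{thm:busemann} and~\ref{thm:distance} are deduced in
Section~\ref{sec:levels}, and Theorem~\ref{thm:geodesic} in
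Section~\ref{sec:geodesic}.

\section{Geometry and the extinction threshold}\label{sec:threshold}

\subsection{Coordinates and comparison}

The functions $b,r,s,\ell$ are $1$-Lipschitz, and $b,r,s$ have unit gradient
where they are smooth. In horospherical coordinates,
\[
 \Delta=\partial_{bb}+\beta\partial_b+e^{-2b}\Delta_y,\qquad
 \mathrm dV=e^{\beta b}\dd b\dd y .
\]
Moreover $\Delta r=\beta\coth r$ and $\Delta s=(d-2)\coth s+\tanh s$, so that
\begin{equation}\label{eq:drift}
 \Delta X=\beta+O(e^{-2X})\quad\text{on }\{X\ge1\},\text{ for }X=r\text{ or }X=s .
\end{equation}
For $d=2$ we have $\Delta=\partial_{ss}+\tanh s\,\partial_s+\sech^2s\,\partial_{\ell\ell}$
and $\mathrm dV=\cosh s\dd s\dd\ell$ on each side of $\G$. The reaction $f_b$ is
preserved by translations in $y$ and by the isometry
$(b,y)\mapsto(b+L,e^{-L}y)$. These generate a group under which every point can
be moved to the compact segment $I_0=\{y=0,\ 0\le b\le L\}$.

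We write $a$ also for $f_v(x,0)$, and put $\LL=D\Delta+a$. We use the following
standard facts on bounded solutions; see \cite{AW,Friedman}. The flow
\eqref{eq:KPP} preserves order and commutes with the isometries preserving $f$.
A nonzero solution is classical and positive for $t>0$. A solution issued from a
stationary weak sub- or supersolution is monotone in time and converges locally
uniformly to a stationary solution.

Comparison also holds in any open set $Q\subset\Hh^d\times(t_0,\infty)$. If $v$
is bounded and continuous on $\overline Q$, $v\le0$ on $\partial Q$, and
$v_t-D\Delta v\le Cv$ classically wherever $v>0$, then $v\le0$ in $Q$. To see
this, subtract $\varepsilon e^{Kt}\cosh r$ with $K$ large and use
$\Delta\cosh r=d\cosh r$.

Finally, put $I(\zeta)=\int(a\zeta^2-D|\nabla\zeta|^2)\dd V$. If $\Phi>0$ is
$C^2$ near the support of $\zeta\in C^1_c(\Hh^d)$, integration by parts gives the
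ground-state identity
\begin{equation}\label{eq:ground}
 I(\zeta)=\int\Bigl(\frac{\LL\Phi}{\Phi}\,\zeta^2
 -D\Phi^2\Bigl|\nabla\frac\zeta\Phi\Bigr|^2\Bigr)\dd V .
\end{equation}

\subsection{Stationary solutions and the threshold}

\begin{lemma}\label{lem:hair}
If $I(\zeta)>0$ for some $\zeta\in C^1_c(\Hh^d)$, there is a smallest positive
stationary solution $p_*\le1$. It is invariant under the isometries preserving
$f$. Every nonzero solution satisfies
$\liminf_{t\to\infty}\inf_K(u(\cdot,t)-p_*)\ge0$ on each compact set $K$.
\end{lemma}

\begin{proof}
On a large ball the principal Dirichlet eigenvalue $\nu$ of $\LL$ is positive.
Let $\psi\ge0$ be its eigenfunction, with maximum $1$, extended by zero. Put
$\varepsilon_0=\min\{1,\nu/(2C_2)\}$. By \eqref{eq:F}, $\varepsilon_0\psi$ is a
stationary subsolution, so the solution $v$ issued from it increases to a
positive stationary solution $p_*$. Also $\varepsilon e^{\nu t/2}\psi$ is a
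subsolution as long as $\varepsilon e^{\nu t/2}\le\varepsilon_0$. A nonzero
solution lies above some $\varepsilon\psi$ at time $1$. It therefore lies above
$\varepsilon_0\psi$ at some time $T$, and above $v(\cdot,t-T)$ afterwards. This
proves the last assertion. Applied to stationary solutions it gives minimality,
and minimality gives invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $X=b$ or $X=r$, according to the reaction. Put
$\Phi_0(z)=e^{-\beta z/2}\phi(z)$ and $\Phi=\Phi_0(X)$. By \eqref{eq:cell},
$D\Phi_0''+D\beta\Phi_0'+a\Phi_0=\mu\Phi_0$. Hence, away from $o$ if $X=r$,
\begin{equation}\label{eq:Phi}
 \LL\Phi=\mu\Phi+D(\Delta X-\beta)\Phi_0'(X).
\end{equation}
The measure $\Phi^2\dd V$ is comparable to $\mathrm db\dd y$ if $X=b$. If $X=r$,
it is comparable on $\{r\ge1\}$ to the product of $\mathrm dr$ and the spherical
measure. In particular $\Phi\notin L^2$.

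(i) Let $\mu\le0$. Then $D(e^{\beta z}\Phi_0')'=(\mu-a)e^{\beta z}\Phi_0<0$, and
$e^{\beta z}\Phi_0'\to0$ as $z\to-\infty$. Thus $\Phi_0'<0$. Since
$\Delta X\ge\beta$, we get $\LL\Phi\le\mu\Phi$. As $d\ge2$, the space
$C_c^\infty(\Hh^d\setminus\{o\})$ is dense in $H^1(\Hh^d)$. So \eqref{eq:ground}
and Fatou's lemma give
\[
 I(\zeta)\le\mu\|\zeta\|_2^2-D\int\Phi^2|\nabla(\zeta/\Phi)|^2\dd V
 \quad\text{for }\zeta\in H^1(\Hh^d).
\]
Consequently $\LL\le\mu$ as a self-adjoint operator in $L^2$. An element of its
kernel must be a multiple of $\Phi$, hence zero. By the spectral theorem,
$\|e^{t\LL}u_0\|_2$ tends to zero and is at most $e^{\mu t}\|u_0\|_2$. The heat
kernel at time $\tau$ has finite $L^2$ norm, independent of its pole, and $a$ is
bounded. Thus $e^{\tau\LL}$ is bounded from $L^2$ to $L^\infty$. Both claims now
follow from $0\le u(\cdot,t)\le e^{\tau\LL}e^{(t-\tau)\LL}u_0$.

(ii) Let $\mu>0$. Put $\zeta_n=\Phi\rho(b/n,y/n)$ or $\zeta_n=\Phi\rho(r/n)$,
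where $\rho\not\equiv0$ is smooth with compact support in $(1,2)^d$ or $(1,2)$,
respectively. The gradient of $\zeta_n/\Phi$ is $O(1/n)$, so
\eqref{eq:drift}--\eqref{eq:Phi} give
\begin{equation}\label{eq:tests}
 I(\zeta_n)=(\mu+o(1))\|\zeta_n\|_2^2\quad\text{as }n\to\infty .
\end{equation}
Lemma~\ref{lem:hair} applies, and it remains to show that $p_*\equiv1$. If $X=b$,
invariance shows that $p_*$ attains its global minimum on $I_0$. There
$f(x,p_*)\le0$, so the minimum is $1$.

If $X=r$, then $p_*=p(r)$ with $p'(0)=0$ and
$D(\sinh^\beta r\,p')'=-\sinh^\beta r\,F(r,p)\le0$. Hence $p$ decreases to a
limit $l$. If $0<l<1$, then $F(r,p)$ stays above a positive constant for large
$r$, which gives $\limsup_{r\to\infty}p'<0$. This is impossible. If $l=0$, use
\eqref{eq:ground} with $\Phi=p_*$. Since $\LL p_*\le C_2p_*^2$, it gives
$I(\zeta_n)\le C_2\int p_*\zeta_n^2\dd V=o(1)\|\zeta_n\|_2^2$, contradicting
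\eqref{eq:tests}. Thus $l=1$ and $p\equiv1$.
\end{proof}

\section{Barriers ahead of the front}\label{sec:barriers}

\subsection{Exponential solutions}

We work in two settings at once.
\begin{itemize}
\item \emph{Periodic setting:} $\mu>0$, $f=f_b$ and $X=b$. A \emph{profile} is a
continuous $L$-periodic function of $b$. Here $\Lambda$ stands for $k$.
\item \emph{Geodesic setting:} $d=2$, $\mu\le0<\sigma$, $f=f_\G$ and $X=\ell$. A
\emph{profile} is a continuous function of $s$.
\end{itemize}
The words ``at infinity'' mean ``as $s\to\infty$'' in the geodesic setting. In
the periodic setting a condition at infinity is void. By compactness, for
profiles $\varphi,\widetilde\varphi$,
\begin{equation}\label{eq:compact}
 \varphi\ge0\text{ near infinity and }\widetilde\varphi>0
 \quad\Longrightarrow\quad
 \varphi+N\widetilde\varphi\ge0\text{ everywhere for all large }N .
\end{equation}
Define $\LL_\alpha\varphi=e^{\alpha X}\LL(e^{-\alpha X}\varphi)$. On $C^2$
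profiles,
\begin{equation}\label{eq:Lalpha}
 \LL_\alpha=\LL-\alpha\mathscr D+\alpha^2q,\qquad
 (\mathscr D,q)=\begin{cases}(2D\partial_b+D\beta,\ D)&\text{if }X=b,\\
 (0,\ D\sech^2s)&\text{if }X=\ell.\end{cases}
\end{equation}

\begin{lemma}\label{lem:modes}
In both settings there are positive $C^2$ profiles $\varphi_\alpha$,
$\alpha\in\R$, and a bounded positive $C^2$ profile $h$ with the following
properties.
\begin{enumerate}[label=(\roman*)]
\item $\LL_\alpha\varphi_\alpha=\Lambda(\alpha)\varphi_\alpha$. Both $\Lambda$
and $\varphi_\alpha\in C^2_{\rm loc}$ are analytic in $\alpha$, and $\Lambda''>0$.
\item $\Lambda(\alpha)/\alpha$ has a positive minimum $c$ on $(0,\infty)$. It is
attained only at $\lambda$, the unique positive root of $\alpha\Lambda'=\Lambda$.
Thus $\Lambda(\lambda)=c\lambda$ and $\Lambda'(\lambda)=c$.
\item At infinity, $\partial_\alpha^j\varphi_\alpha=o(h)$ and
$\limsup\LL_\alpha h/h\le0$, for each $\alpha$ and $j=0,1,2$.
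\end{enumerate}
In the periodic setting $h=1$. In the geodesic setting
Theorem~\ref{thm:geodesic}(i) holds, $h\to0$ at infinity, $h^2\cosh s$ is
bounded, and $\min\{1,C_1h\}$ is a stationary supersolution for all large $C_1$.
\end{lemma}

\begin{proof}
\emph{Periodic setting.} Here $\LL_\alpha$ is the operator \eqref{eq:cell}, and
we take $\varphi_\alpha=\phi_\alpha$. The principal eigenvalue is algebraically
simple by the Krein--Rutman theorem, so the eigenpair is analytic
\cite[Chapter~VII]{Kato}. The function $\Psi=\log\phi_\alpha-\alpha b$ satisfies
$D\Psi''+D\Psi'^2+D\beta\Psi'+a=k$. With dots for derivatives in $\alpha$,
\[
 D\ddot\Psi''+D(2\Psi'+\beta)\ddot\Psi'+2D(\dot\Psi')^2=\ddot k .
\]
If $\ddot k\le0$, the periodic function $\ddot\Psi$ is constant by the strong
maximum principle, and then $\dot\Psi'\equiv0$. This is impossible because
$\dot\Psi+b$ is periodic. So $k$ is strictly convex. The adjoint of $\LL_\alpha$
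is $\LL_{\beta-\alpha}$, whence $k(\alpha)=k(\beta-\alpha)$ and $k\ge\mu>0$.
Evaluation at a minimum of $\phi_\alpha$ gives
$k(\alpha)\ge D(\alpha^2-\beta\alpha)$.

\emph{Geodesic setting.} Multiplication by $\sqrt{\cosh s}$ conjugates
$\LL_\alpha$ to $\mathcal J_\alpha$ and preserves the Neumann condition. Since
$D\phi''+(a-D/4)\phi=\mu\phi$, the one-dimensional ground-state identity shows
that $D\partial_{ss}+a-D/4$ is at most $\mu$ under the Dirichlet condition at
$0$. Changing the boundary condition is a rank-one perturbation of the resolvent,
and a potential tending to zero is relatively compact. By Weyl's theorem
\cite[Section~XIII.4]{RS}, the essential spectrum of $\mathcal J_\alpha$ lies in
$(-\infty,\mu]$. As $\Lambda(\alpha)\ge\sigma>\mu$, the number $\Lambda(\alpha)$
is an isolated eigenvalue. It is simple by uniqueness for the Cauchy problem of
the ordinary differential equation. Its normalised eigenfunction $\psi_\alpha$
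can be taken positive, because $|\psi_\alpha|$ also maximises the quadratic form.

By \cite[Chapter~VII]{Kato}, $\Lambda(\alpha)=\widetilde\Lambda(\alpha^2)$ and
$\psi_\alpha\in H^2(0,\infty)$ are analytic in $\alpha^2$. The equation then
gives analyticity in $C^2$. The function $\widetilde\Lambda$ is convex, being a
supremum of affine functions, and
$\widetilde\Lambda'=\int q\psi_\alpha^2\dd s>0$. Therefore
\[
 \Lambda''=2\widetilde\Lambda'+4\alpha^2\widetilde\Lambda''>0,\qquad
 \Lambda(\alpha)\ge\sigma+\widetilde\Lambda'(0)\alpha^2 .
\]
Put $\varphi_\alpha=\psi_\alpha/\sqrt{\cosh s}$. Let $h$ be a positive $C^2$
profile equal to $\phi(s)/\sqrt{\cosh s}$ for $s\ge1$. Each
$\partial_\alpha^j\psi_\alpha$ belongs to $H^2(0,\infty)$ and so tends to zero,
while $\inf\phi>0$. Furthermore
\[
 \LL_\alpha h=\bigl(\mu+D(\alpha^2-\tfrac14)\sech^2s\bigr)h\quad\text{for }s\ge1 .
\]
This proves (iii). It also gives $\LL h\le0$ for $s\ge1$, so $\min\{1,C_1h\}$ is
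a supersolution as soon as $C_1h>1$ on $\{s\le1\}$.

In both settings, $\Lambda(\alpha)/\alpha$ is positive and tends to infinity at
both ends of $(0,\infty)$. Since $(\alpha\Lambda'-\Lambda)'=\alpha\Lambda''>0$,
assertion (ii) follows.
\end{proof}

\subsection{Construction of the barriers}

Put $\kappa=\Lambda''(\lambda)/2$ and
\[
 m(t)=ct-\frac3{2\lambda}\log t,\quad z=X-m(t),\quad \xi=\frac z{\sqrt{\kappa t}},\quad
 g=e^{-\xi^2/4},\quad w=\frac1{(1+\xi^2)^2}.
\]
Let $Q=\{t>t_0,\ z>0\}$ and
$\M V=e^{\lambda z}(\partial_t-\LL)(e^{-\lambda z}V)$.

\begin{lemma}\label{lem:barriers}
There is a constant $C$ such that, for every sufficiently large $t_0$, there are
functions $V^\pm\in C^{2,1}(\overline Q)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\pm\M V^\pm\ge(e^{-\lambda z/2}+w/t)\,h$.
\item $|V^\pm-zg\varphi_\lambda|\le Cwh$. If $X=b$, then $V^\pm$ depend only on
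$(b,t)$ and $|V^\pm|+|\partial_bV^\pm|\le C\sqrt t\,w$.
\item $V^+\ge wh$ on $\partial Q$, and $V^-\le0$ on $\{z=0\}$. On the set where
$V^-(\cdot,t_0)>0$, the coordinate $z$ is bounded, and so is $s$ if $X=\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
All $O$-terms below are uniform on $\overline Q$ and independent of $t_0$, which
is chosen last. Since $1+\xi^2\le e^\xi$ for $\xi\ge0$, we may assume that
$e^{-\lambda z/2}\le w$ on $\overline Q$.

\emph{Step 1: correctors.} For a profile $\varphi$ and a function $G(z,t)$, the
product rule and $\lambda m'=c\lambda-3/(2t)$ give
\begin{equation}\label{eq:product}
 \M(\varphi G)=G\,\sfA\varphi+G_z\,\sfB\varphi-G_{zz}\,q\varphi+\varphi\,\sfT G,
\end{equation}
where
\[
 \sfA=c\lambda-\LL_\lambda,\qquad \sfB=2\lambda q-\mathscr D-c,\qquad
 \sfT=\partial_t-\frac3{2t}+\frac3{2\lambda t}\partial_z .
\]
Write $\varphi_{\lambda-\epsilon}=\chi_0+\epsilon\chi_1+\epsilon^2\chi_2+\cdots$,
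so that $\chi_0=\varphi_\lambda$. By \eqref{eq:Lalpha},
$\Lambda(\lambda-\epsilon)-\LL_{\lambda-\epsilon}
=\sfA+\epsilon\sfB+\epsilon^2(\kappa-q)+O(\epsilon^3)$. The eigenvalue equation
therefore yields
\[
 \sfA\chi_0=0,\qquad \sfA\chi_1+\sfB\chi_0=0,\qquad
 \sfA\chi_2+\sfB\chi_1-q\chi_0=-\kappa\chi_0 .
\]
Define $\E G=\chi_0G+\chi_1G_z+\chi_2G_{zz}$. By \eqref{eq:product},
\[
 \M\E G=\chi_0(\sfT G-\kappa G_{zz})+\chi_1\sfT G_z+\chi_2\sfT G_{zz}
 +(\sfB\chi_2-q\chi_1)G_{zzz}-q\chi_2G_{zzzz}.
\]
The profiles $\chi_j$, $\sfB\chi_j$ and $\sfB h$ are $O(h)$ by
Lemma~\ref{lem:modes}(iii). Now let $G=t^\nu\Psi(\xi)$, where
$(1+\xi)^j\Psi^{(j)}=O(w)$ for $0\le j\le4$. This condition holds for $w$ and for
any polynomial times $g$. Each derivative in $z$ gains a factor $t^{-1/2}$, so
\begin{equation}\label{eq:expansion}
 \begin{aligned}
 \E G&=\chi_0G+O(t^{\nu-1/2}wh),\\
 \M\E G&=t^{\nu-1}\chi_0\,\mathcal N_\nu\Psi+O(t^{\nu-3/2}wh),\qquad
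 \mathcal N_\nu\Psi:=-\Psi''-\tfrac\xi2\Psi'+(\nu-\tfrac32)\Psi .
 \end{aligned}
\end{equation}

\emph{Step 2: two self-similar functions.} Direct differentiation gives
\[
 \mathcal N_{1/2}(\xi g)=0,\qquad \mathcal N_0(\xi^2g)=-2g,\qquad
 \lim_{\xi\to\infty}\frac{\mathcal N_0w}{w}=\frac12 .
\]
Put $P=\E(zg)$. Since $zg=\sqrt{\kappa t}\,\xi g$, the first identity gives
\begin{equation}\label{eq:P}
 P=zg\chi_0+O(wh),\qquad \M P=O(wh/t).
\end{equation}
By the other two, we can fix $M>0$ with $\mathcal N_0(w-M\xi^2g)\ge w/4$ for all
$\xi\ge0$. Then $S_0=\E(w-M\xi^2g)$ satisfies
\begin{equation}\label{eq:S0}
 S_0=(w-M\xi^2g)\chi_0+O(t^{-1/2}wh),\qquad
 \M S_0\ge\frac{w\chi_0}{4t}-O(t^{-3/2}wh).
\end{equation}

\emph{Step 3: a strict supersolution.} The gain in \eqref{eq:S0} carries the
weight $\chi_0$, whereas the errors carry the larger weight $h$. We add two terms
to make up the difference. Put $\delta=c\lambda/4$ and $\alpha=3\lambda/2$, and
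note that $\Lambda(\alpha)>c\alpha$. By Lemma~\ref{lem:modes}(iii) and
\eqref{eq:compact}, we can fix $N>0$ such that
\begin{equation}\label{eq:N}
 (c\alpha-\LL_\alpha)h+N(\Lambda(\alpha)-c\alpha)\varphi_\alpha\ge2\delta h,\qquad
 \sfA h+N\delta\chi_0\ge2\delta h ,
\end{equation}
and then $N'\ge\max\{2N,4N\delta\}$ such that
\begin{equation}\label{eq:Nprime}
 \tfrac12h-N\varphi_\alpha+(N'-2N)\chi_0\ge0 .
\end{equation}
With $\omega=e^{-\delta(t-t_0)}$, define
\[
 S_1=e^{-\lambda z/2}(h-N\varphi_\alpha),\qquad
 S_2=(t^{-1}+\omega)\,w\,(h-N\chi_0),\qquad S=N'S_0+S_1+S_2 .
\]
The term $S_1$ handles the boundary $z=0$ and, later, the nonlinearity. The
factor $\omega$ handles the initial time. By the first inequality in
\eqref{eq:N},
\[
 \M S_1=e^{-\lambda z/2}(\alpha m'-\LL_\alpha)(h-N\varphi_\alpha)
 \ge\bigl(2\delta-O(t^{-1})\bigr)e^{-\lambda z/2}h .
\]
By \eqref{eq:product}, $\sfA\chi_0=0$ and the second inequality in \eqref{eq:N},
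\begin{align*}
 \M S_2&=\frac wt\,\sfA h+\omega w\bigl(\sfA h-\delta h+N\delta\chi_0\bigr)
   +O(t^{-1/2})(t^{-1}+\omega)wh\\
 &\ge\frac wt(2\delta h-N\delta\chi_0)+\delta\omega wh-O(t^{-1/2})(t^{-1}+\omega)wh .
\end{align*}
Add $N'$ times the inequality in \eqref{eq:S0} and use $N'\ge4N\delta$. For large
$t_0$ we obtain
\begin{equation}\label{eq:MS}
 \M S\ge\delta(e^{-\lambda z/2}+w/t)h .
\end{equation}
Clearly $S=O(wh)$. By \eqref{eq:Nprime} and $e^{-\lambda z/2}\le w$, and because
$t^{-1}+\omega\le2$,
\[
 S_1\ge\tfrac12e^{-\lambda z/2}h-(N'-2N)w\chi_0,\qquad S_2\ge\omega wh-2Nw\chi_0 .
\]
On $\partial Q$, either $e^{-\lambda z/2}=w=1$ or $\omega=1$. With \eqref{eq:S0}
this gives, for large $t_0$,
\begin{equation}\label{eq:Sboundary}
 S\ge\tfrac13wh-N'M\xi^2g\chi_0\quad\text{on }\partial Q .
\end{equation}

\emph{Step 4: the barriers.} By \eqref{eq:P}, we can fix $K$ such that
\[
 |P-zg\chi_0|\le(K/3-2)wh,\qquad |\M P|\le(K\delta-1)wh/t .
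\]
Put $V^\pm=P\pm KS$. Then (i) follows from \eqref{eq:MS}, and (ii) is read off
from the formulas. With $K'=KN'M$, inequality \eqref{eq:Sboundary} gives
\[
 \pm V^\pm\ge2wh+(\pm z-K'\xi^2)g\chi_0\quad\text{on }\partial Q .
\]
The factor $z-K'\xi^2$ is negative only if $\xi>\sqrt{\kappa t_0}/K'$. In that
range $K'\xi^2g\chi_0\le wh$, provided $t_0$ is large. Hence $V^+\ge wh$ on
$\partial Q$. For $V^-$ the inequality gives $V^-<0$ on $\{z=0\}$. At $t=t_0$ it
gives $V^-<0$ for large $z$, since $g$ decays faster than any power, and for
large $s$, since $\chi_0=o(h)$. This proves (iii).
\end{proof}

\subsection{Comparison with the solution}

We now allow two more cases of the periodic setting, namely $(f,X)=(f_o,r)$ and
$(f,X)=(f_\G,s)$ with $\mu>0$. In both we keep $h=1$ and $m=m_*$, and we put
$z=X-m(t)$.

\begin{proposition}\label{prop:edge}
The following assertions hold in all four cases $X=b,r,s,\ell$.
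\begin{enumerate}[label=(\roman*)]
\item Let $u_0$ vanish on $\{X\ge X_0\}$, and let it have compact support if
$X=\ell$. Then
\[
 u\le C(1+z)e^{-\lambda z}h\quad\text{for }t\ge1,\ z\ge0 .
\]
If $X\ne\ell$, the constant depends on $u_0$ only through $X_0$.
\item Let $u_0\not\equiv0$, and let it depend only on $s$ if $X=s$. Put
$\Sigma=\{|y|\le R\}$ if $X=b$, with $R>0$ arbitrary; $\Sigma=\{s\le1\}$ if
$X=\ell$; and $\Sigma=\Hh^d$ otherwise. There are $t_1,z_1\ge1$ and $\delta_1>0$
such that $m(t)\ge0$ for $t\ge t_1$ and
\[
 u\ge\delta_1\quad\text{for }t\ge t_1,\ x\in\Sigma,\ |z-z_1|\le1 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $U^\pm=e^{-\lambda z}V^\pm$. For $X=r$ or $X=s$, take the functions of
$(b,t)$ from the periodic setting and substitute $X$ for $b$. For $X=b$, let
$\rho(y)>0$ be the principal Dirichlet eigenfunction of $\Delta_y$ in
$\{|y|<R+1\}$, with maximum $1$. In the other cases put $\rho=1$.

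By \eqref{eq:drift} and Lemma~\ref{lem:barriers}(ii), the substitution changes
$(\partial_t-\LL)U^\pm$ by $O(e^{-2X}\sqrt t\,we^{-\lambda z})$. Multiplication
by $\rho(y)$ produces $\rho$ times an error of the same size. Since $X\ge m(t)$
in $Q$ and $c>0$, these errors are at most $e^{-\lambda z}w/t$ when $t_0$ is
large. Lemma~\ref{lem:barriers} therefore gives, in all cases,
\begin{equation}\label{eq:U}
 (\partial_t-\LL)U^+\ge0,\qquad
 (\partial_t-\LL)(\rho U^-)\le-\rho e^{-3\lambda z/2}h,\qquad
 |U^\pm|\le C(1+z)e^{-\lambda z}h .
\end{equation}

(i) Enlarging $u_0$ and $X_0$, we may assume that $u_0$ is continuous. We have
$u\le C_1h$ for all $t$. This is trivial if $h=1$, and for $X=\ell$ it follows by
comparison with $\min\{1,C_1h\}$. Choose $t_0$ so that also $m(t_0)>X_0$. By
Lemma~\ref{lem:barriers}(iii), $u(x,t-t_0)\le C_1U^+(x,t)$ on $\partial Q$. Since
$(\partial_t-\LL)u\le0$, this inequality holds throughout $Q$. The difference
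$m(t+t_0)-m(t)$ is bounded for $t\ge1$, so \eqref{eq:U} gives the claim for large
$z$. For bounded $z$ it follows from $u\le C_1h$.

(ii) Put $v=\varepsilon\rho U^-$ in $Q$, restricted to $\{|y|<R+1\}$ if $X=b$.
For small $\varepsilon$, \eqref{eq:U} gives $v\le1$ and
\[
 (\partial_t-\LL)v\le-\varepsilon\rho e^{-3\lambda z/2}h\le-C_2v^2 .
\]
By \eqref{eq:F}, $v$ is a subsolution of \eqref{eq:KPP} wherever it is positive.
It is nonpositive on the lateral boundary. The function $u(\cdot,t_0)$ has a
positive infimum on $\{v(\cdot,t_0)>0\}$. Indeed, by
Lemma~\ref{lem:barriers}(iii) this set is bounded when $X\ne s$; when $X=s$, the
coordinate $s$ is bounded on it and $u$ depends only on $(s,t)$. After decreasing
$\varepsilon$, comparison gives
\[
 u\ge v\ge\varepsilon\rho e^{-\lambda z}(zg\varphi_\lambda-Ch).
\]
On $\Sigma$, the functions $\rho$ and $\varphi_\lambda$ have positive lower
bounds, and $h$ is bounded. Choose $z_1$ large, and then $t_1$ so large that
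$g\ge1/2$ for $0\le z\le z_1+1$ and $t\ge t_1$.
\end{proof}

\section{Logarithmic level positions}\label{sec:levels}

In this section $m=m_*$. Proposition~\ref{prop:edge}(i) gives
$E_\theta(t)\subset\{X\le m(t)+C\}$ in every case of
Theorems~\ref{thm:busemann} and~\ref{thm:distance}, with $X=b$, $r$ or $s$
according to the reaction. It remains to fill the region behind the front.

\begin{proof}[Proof of Theorem~\ref{thm:busemann}]
We first claim that for each $\delta_1\in(0,1]$ there is $T$ such that, for every
solution and all $x$ and $\tau\ge0$,
\begin{equation}\label{eq:seed}
 u(\cdot,\tau)\ge\delta_1\text{ on }B(x,1)\quad\Longrightarrow\quad
 u(x,t)\ge\theta\text{ for all }t\ge\tau+T .
\end{equation}
By symmetry we may take $x\in I_0$. Cover $I_0$ by finitely many balls $B_i$ of
radius $1/2$. Then $B(x,1)$ contains one of them, and \eqref{eq:seed} follows
from Theorem~\ref{thm:threshold}(ii) for the data $\delta_1\one_{B_i}$.

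(i) Fix a window $\{b\ge A,\ |y|\le R\}$ and apply
Proposition~\ref{prop:edge}(ii) with $R+1$ in place of $R$. The map $y$ has
differential of norm at most $1$ on $\{b\ge0\}$. So for $\tau\ge t_1$, we have
$u(\cdot,\tau)\ge\delta_1$ on the unit ball about each point with $|y|\le R$ and
$b=m(\tau)+z_1$. Letting $\tau$ range over $[t_1,t-T]$ in \eqref{eq:seed} gives
\[
 u(\cdot,t)\ge\theta\quad\text{on }\{|y|\le R,\ m(t_1)+z_1\le b\le m(t-T)+z_1\}.
\]
The part of the window where $b\le m(t_1)+z_1$ is compact, and
Theorem~\ref{thm:threshold}(ii) applies to it. As $m(t)-m(t-T)$ is bounded, $b$
locates the level $\theta$ in the window. Comparison with $Ce^{Kt}\sech r$ shows
that $E_\theta(t)$ is compact, and the formula for $\max b$ follows.

On the ray from $o$ at angle $\vartheta$ we have
\[
 e^b=\cosh r-\sinh r\cos\vartheta,\qquad |y|=e^{-b}\sinh r\sin\vartheta .
\]
For $\vartheta\ge\vartheta_0$ this gives $|y|\le\cot(\vartheta_0/2)$ and
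$r+2\log\sin(\vartheta_0/2)\le b\le r$. Thus a sector lies in a window and $r-b$
is bounded on it, so $r$ locates the level $\theta$ there.

(ii) The solution $u_-\le u$ with datum $\eta\one_{\{b\le A_-\}}$ depends only on
$(b,t)$. Apply (i) to a nonzero compactly supported datum below
$u_-(\cdot,0)$. For large $t$ it gives $u_-\ge\theta$ on
$\{A_--1\le b\le m(t)-C\}$. On $\{b\le A_--1\}$, use \eqref{eq:seed} with
$\tau=0$. These constants depend on $u_0$ only through $\eta$ and $A_-$, and
those of the upper bound only through $A_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Let $X=r$ or $X=s$. In the second case replace $u_0$ by
$\eta\one_{\{s\le R_1\}}$. By Proposition~\ref{prop:edge}(ii) and positivity at
time $t_1$, the solution has a positive infimum on the boundary of
$Q'=\{t>t_1,\ z<z_1\}$. Put
\[
 \Theta(\tau)=\frac1{1+e^{-\tau}},\qquad Y=m(t)-\sqrt{1+X^2},\qquad
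 v=\Theta(\varepsilon Y-K).
\]
The function $Y$ is smooth, and $Y_t$, $\nabla Y$ and $\Delta Y$ are bounded for
$t\ge1$. Since $|\Theta''|\le\Theta'=\Theta(1-\Theta)$, inequality \eqref{eq:F}
gives, for small $\varepsilon>0$ and every $K$,
\[
 v_t-D\Delta v\le C\varepsilon\,v(1-v)\le f(x,v).
\]
As $Y$ is bounded above on $\partial Q'$, we can choose $K$ so that $v\le u$
there. Then $v\le u$ in $Q'$, and hence $u\ge\theta$ on $\{X\le m(t)-C\}$ for
large $C$.
\end{proof}

\section{Logarithmic delay on the geodesic}\label{sec:geodesic}

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}]
We are in the geodesic setting, with $c=c_\parallel$ and
$\lambda=\lambda_\parallel$. Part (i) was proved in Lemma~\ref{lem:modes}.

Since $\sigma>0$, some compactly supported $C^1$ profile $\zeta$ satisfies
$\int_0^\infty(a\zeta^2-D\zeta'^2)\cosh s\dd s>0$. For a fixed nonzero
$\rho\in C_c^\infty(\R)$ and large $n$, it follows that
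$I(\zeta\rho(\ell/n))>0$. Lemma~\ref{lem:hair} gives $p_*$, and invariance gives
$p_*=p(s)$. Choose $C_1$ so that $\overline v=\min\{1,C_1h\}$ is a supersolution
above $u_0$. Then $u\le\overline v$, hence $p_*\le\overline v$ by
Lemma~\ref{lem:hair}. In particular $p(s)\to0$ as $s\to\infty$.

Proposition~\ref{prop:edge}(i) and the reflection $\ell\mapsto-\ell$ give
\begin{equation}\label{eq:outer}
 u\le C(1+z)e^{-\lambda z}h\quad\text{where }z=|\ell|-m(t)\ge0,\ t\ge1 .
\end{equation}
We claim that for each $\varepsilon>0$ there is $C_\varepsilon$ such that, for
large $t$,
\begin{equation}\label{eq:inner}
 u(\cdot,t)\ge p_*-\varepsilon\quad\text{on }\{|\ell|\le m(t)-C_\varepsilon\}.
\end{equation}
By reflection it suffices to consider $\ell\ge0$. Take $t_1,z_1,\delta_1$ from
Proposition~\ref{prop:edge}(ii), and let $v$ be the solution with datum
$\delta_1\one_{B(\gamma(0),1)}$. By Lemma~\ref{lem:hair} and the decay of $p$,
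there is $T$ such that $v(\cdot,t)\ge p_*-\varepsilon$ on $\{\ell=0\}$ for all
$t\ge T$. For $\tau\ge t_1$ we have $u(\cdot,\tau)\ge\delta_1$ on the unit ball
about $\gamma(m(\tau)+z_1)$. Compare $u$ with the translates of $v$ along $\G$,
for $t_1\le\tau\le t-T$. This gives $u(\cdot,t)\ge p_*-\varepsilon$ on
\[
 \{m(t_1)+z_1\le\ell\le m(t-T)+z_1\}.
\]
On $\{0\le\ell\le m(t_1)+z_1\}$ the same bound holds for large $t$, again by
Lemma~\ref{lem:hair} and the decay of $p$. This proves \eqref{eq:inner}.

Parts (ii) and (iii) follow from \eqref{eq:outer} and \eqref{eq:inner}. So does
part (iv), on taking $\varepsilon=p(0)-\theta$.

For (v), the solution issued from $\overline v$ lies above $u$ and depends only
on $(s,t)$. It decreases to a stationary solution $\overline p(s)$ with
$p\le\overline p\le C_1h$, and the convergence is uniform because $h\to0$. In
view of (iii), it suffices to prove $\overline p=p$. The Wronskian
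$W=\cosh s\,(p\overline p{}'-\overline pp')$ satisfies $W(0)=0$ and
\[
 DW'=\cosh s\;p\overline p\,\Bigl(\frac{F(s,p)}p-\frac{F(s,\overline p)}{\overline p}\Bigr)\ge0,
 \qquad
 \Bigl(\frac p{\overline p}\Bigr)'=-\frac W{\overline p^2\cosh s}.
\]
The function $\overline p^2\cosh s$ is bounded. If $W$ were positive somewhere,
$p/\overline p$ would therefore tend to $-\infty$. Hence $W\equiv0$, and the
strict monotonicity of $F(s,v)/v$ gives $\overline p=p$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGX} M. Alfaro, T. Giletti and D. Xiao, The Bramson correction in the
Fisher--KPP equation: from delay to advance, arXiv:2410.07715.

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear
diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, The Bramson logarithmic delay
in the cane toads equations, \emph{Quart. Appl. Math.} 75 (2017), 599--634.

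\bibitem{Bramson} M. Bramson, Convergence of solutions of the Kolmogorov equation
to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

\bibitem{EvS} U. Ebert and W. van Saarloos, Front propagation into unstable
states: universal algebraic convergence towards uniformly translating pulled
fronts, \emph{Phys. D} 146 (2000), 1--99.

\bibitem{Friedman} A. Friedman, \emph{Partial Differential Equations of Parabolic
Type}, Prentice-Hall, 1964.

\bibitem{Giletti} T. Giletti, Monostable pulled fronts and logarithmic drifts,
\emph{NoDEA Nonlinear Differential Equations Appl.} 29 (2022); arXiv:2105.12611.

\bibitem{GGQ} M. d. M. Gonz\'alez, I. Gonz\'alvez and F. Quir\'os, Traveling-wave
behavior for Fisher--KPP equations in the hyperbolic space, arXiv:2605.04661.

\bibitem{HNRR13} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short
proof of the logarithmic Bramson correction in Fisher--KPP equations,
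\emph{Netw. Heterog. Media} 8 (2013), 275--289.

\bibitem{HNRR16} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, The
logarithmic delay of KPP fronts in a periodic medium, \emph{J. Eur. Math. Soc.}
18 (2016), 465--505.

\bibitem{Hu} Y. Hu, Periodic KPP equations in hyperbolic space, arXiv:2611.02923.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{LTZ} E. Lubetzky, C. Thornett and O. Zeitouni, Maximum of branching
Brownian motion in a periodic environment, \emph{Ann. Inst. Henri Poincar\'e
Probab. Stat.} 58 (2022), 2065--2093.

\bibitem{MPT} H. Matano, F. Punzo and A. Tesei, Front propagation for nonlinear
diffusion equations on the hyperbolic space, \emph{J. Eur. Math. Soc.} 17 (2015),
1199--1227.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics
IV: Analysis of Operators}, Academic Press, 1978.

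\end{thebibliography}
\end{document}
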